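# Lipschitz estimates for two-phase flame propagation with nonlinear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an interior Lipschitz estimate for sign-changing solutions of $u_t=H(Du,D^2u)-f(u)$ that depends on the reaction only through $\|f\|_{L^1(\mathbb R)}$. The diffusion may be the $p$-Laplacian for any $p>1$, or $|Du|^\kappa F(D^2u)$ with $\kappa>-1$ and $F$ any uniformly elliptic operator. This gives the uniform Lipschitz estimate for the two-phase parabolic flame propagation problem for these operators. The method also removes the convexity assumption from the interior Hölder gradient estimate for degenerate and singular fully nonlinear parabolic equations.

## 1. Introduction

### The problem and previous results

The high activation energy model of flame propagation is
$$u_t=\Delta u-\beta_\varepsilon(u),\qquad \beta_\varepsilon(s)=\varepsilon^{-1}\beta(s/\varepsilon),\qquad 0\le\beta\in C_c(\mathbb R).$$
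The study of its free boundary limit starts from a Lipschitz estimate independent of $\varepsilon$. The following cases are known.

* **One phase ($u\ge0$).** Linear diffusion was treated by Berestycki–Caffarelli–Nirenberg [BCN] and Caffarelli–Vázquez [CV]. Nonlinear uniformly parabolic operators were treated by Lederman–Oelz [LO] and Ricarte–Teymurazyan–Urbano [RTU].
* **Two phases, linear parabolic operators.** The estimate is due to Caffarelli [C]; see also [CLW, CK]. The proofs use monotonicity formulas.
* **Two phases, nonlinear elliptic operators.** Karakhanyan [Ka] treated the $p$-Laplacian. Nascimento–Sobral–Teixeira [NST] recently settled the case $F(D^2u)=\beta_\varepsilon(u)$, with a constant depending on the profile $\beta$.

To my knowledge, the two-phase parabolic problem with nonlinear diffusion has remained open, both for the $p$-Laplacian and for fully nonlinear operators. We solve it here.

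### Results

Fix $\kappa>-1$ and $0<\lambda\le\Lambda$. For $\xi\in\mathbb R^n\setminus\{0\}$ and symmetric $X$, let $H(\xi,X)=|\xi|^\kappa F(\xi,X)$, where $F$ is locally Lipschitz and
$$
\begin{gathered}
F(\xi,0)=0,\qquad |D_\xi F(\xi,X)|\le\Lambda\|X\|/|\xi|,\\
\lambda\operatorname{tr}P\le F(\xi,X+P)-F(\xi,X)\le\Lambda\operatorname{tr}P\quad\text{for }P\ge0 .
\end{gathered}\tag{H}
$$
Examples are the $p$-Laplacian and the normalized $p$-Laplacian for $1<p<\infty$, and $|Du|^\kappa F(D^2u)$ for any uniformly elliptic $F$ with $F(0)=0$. A constant is *structural* if it depends only on $n,\kappa,\lambda,\Lambda$.

For $f\in C(\mathbb R)$ and $K\ge0$, we consider viscosity solutions of
$$|u_t-H(Du,D^2u)+f(u)|\le K.\tag{1.1}$$
The constant $K$ allows a bounded forcing term. No sign is assumed for $u$ or $f$. We write $\|f\|_1=\int_{\mathbb R}|f|$.

**Theorem 1.** *Let $u$ be a bounded solution of (1.1) in $B_R\times(-T,0]$. Put $M=\operatorname{osc}u$ and*
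$$\mathcal E=\|f\|_1+KM+(M/R)^{2+\kappa}+M^2/T .$$
*There is a structural $C$ such that, for $x,y\in B_{R/2}$ and $t,s\in(-T/2,0]$,*
$$|u(x,t)-u(y,s)|\le C\,\mathcal E^{\frac1{2+\kappa}}|x-y|+C\,\mathcal E^{\frac12}|t-s|^{\frac12}.$$

Since $\|\beta_\varepsilon\|_1=\|\beta\|_1$, this is the desired uniform estimate. It also strengthens the elliptic theorem of [NST]: the reaction may change sign and concentrate at arbitrarily many levels and scales.

The power of $\|f\|_1$ is dictated by scaling. For the heat operator, the solution $u=\tanh(Nx_1)$ with $f(s)=-2N^2s(1-s^2)_+$ has $|Du(0)|^2=\|f\|_1$. We do not treat $x$-dependent operators or identify the limiting free boundary condition.

Write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and $Q_r=Q_r(0,0)$.

**Theorem 2.** *There is a structural $\gamma_0\in(0,1)$ with the following property. Let $0<\gamma\le\gamma_0$, and suppose $\int_I|f|\le A|I|^\gamma$ for all intervals $I$. Then every bounded solution of (1.1) in $Q_1$ satisfies*
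$$|Du(x,t)-Du(y,s)|\le C\big(|x-y|^\alpha+|t-s|^{\frac{\alpha}{2+2\alpha}}\big)\quad\text{in }Q_{1/2},\qquad \alpha=\frac{\gamma}{2+\kappa-\gamma}.$$
*Here $C$ depends only on the structure, $\gamma$, $A$, $K$ and $\operatorname{osc}u$.*

For $f=0$, this is a Hölder gradient estimate for $u_t=|Du|^\kappa F(D^2u)+g$, with $g$ bounded and $F$ any uniformly elliptic operator. It is the parabolic counterpart of the theorem of Imbert–Silvestre [IS]. For $\kappa\ne0$, such estimates were known for convex or concave $F$ [LLY, LLYZ], and when $|\kappa|$ and $\Lambda/\lambda-1$ are both small [JW].

### Method

The plan comes from the work of Kim and Urbano [KU] on the one-phase quenching problem. They rescale so that the absorption vanishes, identify the homogeneous equation across the singular level, and iterate. Their tools are a weak Bernstein estimate and persistence of positivity, proved with a decaying bump. Our solution has no sign, so we apply persistence of positivity to the deficit $1-\partial_eV$ of a $1$-Lipschitz limit $V$. A weak Bernstein computation makes this possible (§5).

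We also use the following ideas:

* planar profiles and convex correctors, as in [NST];
* improvement of flatness, as in [S, DSS];
* doubling of variables, as in [IL, Ba].

Two further ingredients handle a general $L^1$ reaction. One is a time barrier based at levels where the maximal function of $f$ is small (§3). The other is a flatness iteration whose errors are the masses of $f$ on geometric ranges of levels, and are therefore summable (§4).

## 2. Preliminaries

Constants $c,C>0$ are structural unless stated otherwise. The notation $|Du|\le L$ means that every time slice is $L$-Lipschitz.

### Solutions

Put $\vartheta=\frac{2+\kappa}{1+\kappa}$ and fix an even integer $m>\max\{2,\vartheta\}$. Test functions are $C^2$, and touching is relative to the cylinder $B\times(t_1,t_2]$ under consideration.

A continuous $u$ is a *solution* of (1.1) if the following conditions hold whenever $\phi$ touches $u$ from above at $(x_0,t_0)$, and the symmetric conditions hold from below.

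1. If $D\phi\ne0$ there, then $\phi_t\le H(D\phi,D^2\phi)-f(u)+K$.
2. If $\phi=\phi_0(t)+A|x-x_0|^m$ with $A>0$, then $\phi_t\le-f(u)+K$.

Ordinary viscosity solutions satisfy both conditions when $\kappa\ge0$. So do solutions in the Ohnuma–Sato sense used in [IJS], and continuous weak solutions in the $p$-Laplace case, by local comparison.

If only condition 1 and its symmetric version are required, we call $u$ a *noncritical solution*. Both notions pass to subcylinders, including their top time, by the usual penalization $\sigma/(t_2-t)$. The class of equations is invariant under $u\mapsto-u$, so we often prove only one of two symmetric inequalities.

Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda_0=8^{-|\kappa|}\lambda$ and $\Lambda_0=8^{|\kappa|}\Lambda$. If $|\xi|,|\xi'|\in[L/8,8L]$, then (H) gives
$$H(\xi,X)-H(\xi',Y)\le L^\kappa\Big(\mathcal M^+(X-Y)+C\frac{|\xi-\xi'|}{L}\min\{\|X\|,\|Y\|\}\Big).\tag{2.1}$$

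The *rescaling with parameters* $(z_0,L,r)$, where $z_0=(x_0,t_0)$, is
$$\tilde u(x,t)=\frac{u(x_0+rx,\ t_0+r^2L^{-\kappa}t)-u(z_0)}{Lr}.$$
It solves an equation of the same class, with
$$\tilde f(y)=rL^{-1-\kappa}f(u(z_0)+Lry),\qquad\|\tilde f\|_1=L^{-2-\kappa}\|f\|_1,\qquad\tilde K=rL^{-1-\kappa}K.\tag{2.2}$$

We use one classical regularity theorem [W]. Suppose $G$ is $(\lambda_0,\Lambda_0)$-elliptic, $G(0)=0$, and $w_t=G(D^2w)$ in $Q_1$ with $|w|\le1$. Then, for structural $C_*,\alpha_*>0$,
$$|Dw(0,0)|\le C_*,\qquad\sup_{Q_r}|w-w(0,0)-Dw(0,0)\cdot x|\le C_*r^{1+\alpha_*}\quad(r\le\tfrac12).\tag{2.3}$$

### Changing the dependent variable

For $q\in C^1(\mathbb R)$ with $\frac12\le q\le\frac32$, put $\psi_q(y)=\int_0^y ds/q(s)$.

**Lemma 2.1.** *Let $u$ be a noncritical solution. Suppose $\phi$ touches $\psi_q(u)$ from above at $z$, with $(\phi_t,D\phi,D^2\phi)=(\tau,\xi,X)$ and $\xi\neq0$. Then, with $q,q',f$ evaluated at $u(z)$,*
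$$q\tau\le H\big(q\xi,\ q(X+q'\,\xi\otimes\xi)\big)-f+K.\tag{2.4}$$
*If moreover $L/4\le|\xi|\le4L$ and $q'\le-N_0|f|$ at $u(z)$, then*
$$\tau\le H(\xi,X)+C|q-1|\,\|X\|+2K.\tag{2.5}$$
*Here $N_0$ and $C$ depend only on the structure and $L$.*

*Proof.* The inverse $U=\psi_q^{-1}$ satisfies $U'=q(U)$ and $U''=q(U)q'(U)$. The function $U(\phi)$ touches $u$ from above, which gives (2.4). For large $N_0$, ellipticity bounds the right side of (2.4) by $H(q\xi,qX)+K$. Now divide by $q$ and use (2.1). ∎

### Doubling variables

Write $J(Z)=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}$.

**Lemma 2.2.** *Let $v$ and $-w$ be bounded and upper semicontinuous in a cylinder. Suppose $v(x,t)-w(y,t)-\Phi(x,y,t)$ has a local maximum at a point near which $\Phi$ is $C^2$. At that point let*
$$\xi=D_x\Phi,\qquad\xi'=-D_y\Phi,\qquad D^2_{x,y}\Phi=J(Z)+E,\qquad\|Z\|,\|E\|\le\mu,\quad\mu>0.$$
*Assume $v_t\le G^+(x,t,Dv,D^2v)$ and $w_t\ge G^-(y,t,Dw,D^2w)$ for test functions with gradients near $\xi$ and $\xi'$ respectively, where $G^\pm$ are continuous. Then there are $X,Y$ with $\|X\|,\|Y\|\le11\mu$ such that*
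$$\Phi_t\le G^+(x,t,\xi,X)-G^-(y,t,\xi',Y),$$
$$\operatorname{diag}(X,-Y)\le J\big(Z+\tfrac1{2\mu}Z^2\big)+2\|E\|I.\tag{2.6}$$
*If $Z$ has an eigenvalue $-S<0$, then $\mathcal M^+(X-Y)\le-2\lambda_0S+C\|E\|$.*

*Proof.* Make the maximum strict by adding to $\Phi$ terms quartic in space and quadratic in time. Then $v(x,t)-w(y,s)-\Phi(x,y,t)-j(t-s)^2$ has local maxima converging to the given point as $j\to\infty$.

Use $jt$ and $js$ as time variables. The Hessian entries of the penalization that involve time then tend to zero. Apply the theorem of sums on locally compact sets [CIL, Theorem 3.2], with parameter $1/(8\mu)$. Subtract the two viscosity inequalities, keep the spatial blocks, and let $j\to\infty$.

With $\mathbf A=J(Z)+E$, this gives the inequality for $\Phi_t$ and
$$-11\mu I\le\operatorname{diag}(X,-Y)\le \mathbf A+\mathbf A^2/(8\mu).$$
Since $\mathbf A^2\le4J(Z^2)+2E^2$, we obtain (2.6) and the norm bounds.

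Testing (2.6) on vectors $(\nu,\nu)$ gives $X-Y-4\|E\|I\le0$. Testing on $(\nu,-\nu)$ with $Z\nu=-S\nu$ shows that this matrix has an eigenvalue at most $-2S$. The last assertion follows. ∎

## 3. Compactness

We first need a qualitative fact, whose constants may depend on $\sup|f(u)|$.

**Lemma 3.1.** *A noncritical solution is locally Lipschitz in $x$, locally uniformly in $t$.*

*Proof.* After a translation, let $u$ be defined on $\overline{Q_{2r}}$ with $r\le1/3$. Suppose that there $\operatorname{osc}u\le M$ and $|f(u)|+K\le K'$. In this proof $C$ may depend on $M$. Put
$$W(x,t)=A\big[(r^2-|x|^2)(r^2+t)\big]^{-4},\qquad\omega(d)=d-\tfrac13d^{3/2},\qquad\Phi=W(x,t)\,\omega(|x-y|).$$
We claim that $u(x,t)-u(y,t)\le\Phi$ for $(x,t)\in Q_r$ and $y\in\overline{B_{2r}}$, if $A$ is large.

Otherwise the difference attains a positive maximum, because $u$ is uniformly continuous and $W$ blows up at the parabolic boundary. At that point put $L=W(x,t)\ge A$ and $d=|x-y|>0$. Then $Ld\le2M$, so $y\in B_{2r}$ for large $A$. The first and second derivatives of $W$ there are bounded by
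$$CA^{-1/2}L^{3/2}\le CA^{-1/2}Ld^{-1/2}.$$

Apply Lemma 2.2 with $Z=L\,D^2[\omega(|\cdot|)]$, $\mu=L/d$ and $S=Ld^{-1/2}/4$. We have $L/2\le|\xi'|\le L$ and
$$\|E\|\le CA^{-1/2}S,\qquad|\xi-\xi'|\le CA^{-1/2}Ld^{1/2},\qquad|\Phi_t|\le Cd^{-1/2}.$$
By (2.1),
$$-Cd^{-1/2}\le L^\kappa(-2\lambda_0+CA^{-1/2})S+2K'.$$
For large $A$ this gives $cL^{1+\kappa}\le C+2K'$, contradicting $L\ge A$. ∎

The next lemma is the only place where condition 2 is used.

**Lemma 3.2.** *There are structural $\delta_1>0$ and $C_1\ge1$ with the following property. Let $u$ be a solution on $\overline B_{C_1r}(x_0)\times[t_0-r^2,t_0]$ with $|Du|\le2$ and $\|f\|_1+rK\le\delta_1$. Then*
$$|u(x_0,t_0)-u(x_0,t_0-r^2)|\le C_1r.$$

*Proof.* By scaling and symmetry, it suffices to find structural $R_0,T_0,s_0$ and $\delta\in(0,1)$ such that the following holds. If $u$ is a solution on $\overline B_{R_0}\times[0,T_0]$ with $u(0,0)=0$, $|Du|\le2$ and $\|f\|_1+K\le\delta$, then $u(0,T_0)<s_0+1$.

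Choose $s_0$ so that $2|x|<s_0+|x|^\vartheta$ for all $x$. Choose $R_0$ so that $\vartheta R_0^{\vartheta-1}>4$.

*Step 1: good levels.* Let $b=N|f|$, where $N\ge1$ will be structural. For a small absolute constant $c_0\in(0,1)$, let
$$\mathcal G=\Big\{s\in[s_0,s_0+1]:\ \int_{s-h}^{s+h}b\le c_0h\ \text{ for all }h>0\Big\}.$$
This set is closed, and $|f|\le1$ on it. By the Hardy–Littlewood maximal inequality, $|\mathcal G|\ge\frac12$ once $\delta$ is small in terms of $N$ and $c_0$.

For $\ell>0$ define
$$\chi(y,\ell)=\int k\Big(\frac{y-y'}\ell\Big)b(y')\,dy',\qquad k(z)=(1-|z|)_+^3 .$$
The distribution $k''$ equals $6(1-|z|)_+$ minus six times the Dirac mass at $0$, and $zk'(z)$ is Lipschitz. Hence $\chi$ is $C^2$. For $s\in\mathcal G$ and $|y-s|\le2\ell$, differentiation gives
$$\frac\chi\ell+|\chi_y|+|\chi_\ell|+|\ell\chi_{yy}+6b(y)|+\ell|\chi_{y\ell}|+\ell|\chi_{\ell\ell}|\le\frac C\ell\int_{y-\ell}^{y+\ell}b\le3Cc_0\le\frac14 .$$
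The last inequality fixes $c_0$.

Thus $y\mapsto y-\ell-\chi(y,\ell)$ has derivative in $[\frac34,\frac54]$ on $[s-2\ell,s+2\ell]$. It takes the value $s$ at a unique point $Y_s(\ell)\in[s+\ell,s+2\ell]$. Implicit differentiation gives
$$(1-\chi_y)Y_s'=1+\chi_\ell,\qquad(1-\chi_y)Y_s''=\chi_{yy}Y_s'^2+2\chi_{y\ell}Y_s'+\chi_{\ell\ell}.$$
Therefore
$$\tfrac12\le Y_s'\le2,\qquad\ell Y_s''\le C-b(Y_s).\tag{3.1}$$

We also have
$$Y_{s'}\le Y_s-\tfrac12(s-s')\qquad\text{for }s'<s\text{ in }\mathcal G.\tag{3.2}$$
If $2\ell\le s-s'$, this follows from $Y_{s'}\le s'+2\ell$ and $Y_s\ge s+\ell$. Otherwise both points lie in $[s-2\ell,s+2\ell]$, and it follows from the derivative bound on that interval.

*Step 2: barriers.* Let $\ell(x)=|x|^\vartheta$ and $\Psi_s(x)=Y_s(\ell(x))$, with $\Psi_s(0)=s$. The choice of $\vartheta$ gives
$$|D\ell|^{2+\kappa}=\vartheta^{2+\kappa}\ell,\qquad |D\ell|^\kappa\|D^2\ell\|\le C.$$
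Since $D^2\Psi_s=Y_s'D^2\ell+Y_s''D\ell\otimes D\ell$, (3.1) gives $H(D\Psi_s,D^2\Psi_s)\le C-c\,b(\Psi_s)$ for $x\ne0$. Fix $N$ so that
$$H(D\Psi_s,D^2\Psi_s)\le C-|f(\Psi_s)|\qquad(x\neq0).\tag{3.3}$$

*Step 3: crossing times.* Suppose $u(0,T_0)\ge s_0+1$. For $s\in\mathcal G$ we have $u(\cdot,0)<\Psi_s$. So there is a first time $t(s)\in(0,T_0]$ at which $u$ touches $\Psi_s$ in $\overline B_{R_0}$. By (3.2), $t(s)$ is increasing.

Choose $\sigma_0>0$ so that $|f(y)-f(y')|\le1$ whenever $y$ is a value of $u$ and $|y-y'|\le\sigma_0$. We claim that, for a structural $C_2$,
$$t(s)-t(s')\ge\frac{s-s'}{2C_2}\qquad\text{for }s,s'\in\mathcal G,\quad0<s-s'\le\sigma_0.\tag{3.4}$$

Suppose not, and put $\sigma=(s-s')/2$. The maximum of $u-\Psi_s-C_2(t-t(s'))$ over $\overline B_{R_0}\times[t(s'),t(s)]$ then exceeds $-\sigma$. Let it be attained at $(\bar x,\bar t)$.

By (3.2), $\bar t>t(s')$. Also $|\bar x|<R_0$, since the radial slope of $\Psi_s$ on $\partial B_{R_0}$ exceeds $2$. At $(\bar x,\bar t)$ we have $-\sigma<u-\Psi_s\le0$, so $|f(u)|\le|f(\Psi_s)|+1$.

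If $\bar x\ne0$, condition 1 and (3.3) give $C_2\le C+2$.

If $\bar x=0$, then $|f(u(0,\bar t))|\le2$. Since $\Psi_s\le s+2|x|^\vartheta$, the function $u-3|x|^\vartheta-C_2t-(t-\bar t)^2$ has a strict maximum at $(0,\bar t)$. Replace $|x|^\vartheta$ by its uniform approximations
$$\ell_j=|x|^m(|x|^2+1/j)^{(\vartheta-m)/2}\le|x|^\vartheta .$$
For $x\ne0$ they satisfy $\vartheta\ell_j\le|x||D\ell_j|\le m\ell_j$ and $|x|^2\|D^2\ell_j\|\le C\ell_j$. Hence $|D\ell_j|^\kappa\|D^2\ell_j\|\le C$.

The new maximum points $(x_j,t_j)$ tend to $(0,\bar t)$. Use condition 1 if $x_j\ne0$. If $x_j=0$, use condition 2 and the bound $\ell_j\le j^{(m-\vartheta)/2}|x|^m$. In the limit we get $C_2\le C+3$.

Both cases are impossible for large $C_2$, which proves (3.4).

Finally, split $[s_0,s_0+1]$ into intervals of length at most $\sigma_0$. Apply (3.4) to the extreme points of $\mathcal G$ in each interval and sum. This gives $T_0\ge|\mathcal G|/(2C_2)\ge1/(4C_2)$. The choice $T_0=1/(5C_2)$ yields a contradiction. ∎

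**Lemma 3.3 (vanishing reaction).** *Let $u_k$ be solutions in $Q_k$ with data $H_k,f_k,K_k$. Assume $u_k(0,0)=0$, $|Du_k|\le1+1/k$ and $\|f_k\|_1+K_k\to0$. Then a subsequence converges locally uniformly on $\mathbb R^n\times(-\infty,0]$ to a function $V$ with $|DV|\le1$. It is a noncritical solution of $V_t=H_\infty(DV,D^2V)$, for some $H_\infty$ satisfying (H).*

*Proof.* Lemma 3.2 and the Arzelà–Ascoli theorem give $u_k\to V$ and $H_k\to H_\infty$ locally uniformly along a subsequence.

Let $\phi$ touch $V$ strictly from above at a point where $L=|D\phi|>0$. Put $q_k(y)=1-N_0\int_0^y|f_k|$, with $N_0$ from Lemma 2.1. Then $q_k\to1$ uniformly, so $\psi_{q_k}(u_k)\to V$ locally uniformly. Apply (2.5) at nearby maxima of $\psi_{q_k}(u_k)-\phi$ and let $k\to\infty$. ∎

## 4. Flat solutions

### Planar profiles

Let $\frac12\le|a|\le2$, $\frac12\le q\le\frac32$ and $s\in\mathbb R$. By ellipticity there is a unique $\Gamma=\Gamma(a,q,s)$ with $H(qa,q\Gamma\,a\otimes a)=s$. By (2.1), $\Gamma$ is continuous, $|\Gamma|\le C|s|$, and $\Gamma$ is Lipschitz in $(a,q)$ with constant $C|s|$.

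If $\|f\|_1$ is small, the problem $q'(y)=\Gamma(a,q(y),f(y))$, $q(0)=1$, therefore has a global solution $q_a$. It satisfies
$$H(q_aa,\ q_aq_a'\,a\otimes a)=f,\qquad|q_a'|\le C|f|.\tag{4.1}$$
Write $\psi_a=\psi_{q_a}$. Then $\psi_a^{-1}(a\cdot x)$ is an exact stationary solution. By (4.1) and Gronwall's inequality,
$$|\psi_a(y)-y|\le C|y|\int_{-|y|}^{|y|}|f|,\qquad|\psi_a(y)-\psi_{a'}(y)|\le C\|f\|_1|a-a'||y|.\tag{4.2}$$

In the next lemma, the mass of $f$ near level zero may be much larger than the flatness $\epsilon$.

**Lemma 4.1.** *There are structural $\rho,\eta_0\in(0,\frac12)$ with the following property. Let $u$ be a noncritical solution in $Q_1$ with $u(0,0)=0$ and $|Du|\le2$. Let $\frac23\le|a|\le\frac32$ and $0<\epsilon\le\eta_0$. Assume*
$$|\psi_a(u)-a\cdot x|\le\epsilon\ \text{ in }Q_1,\qquad\|f\|_1\le\eta_0,\qquad K+\int_{\eta_0\le|y|\le4}|f|\le\eta_0\epsilon .$$
*Then there is $a'$ with $|a'-a|\le C_*\epsilon$ and $|\psi_{a'}(u)-a'\cdot x|\le\epsilon\rho/2$ in $Q_\rho$.*

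*Proof.* Fix $\rho$ with $C_*\rho^{\alpha_*}\le\frac18$. Suppose there is a counterexample for each value $\eta=1/k$ of $\eta_0$. We mostly omit the index $k$, and $o(1)$ refers to $k\to\infty$. Note that $|u|\le4$. Put
$$w_k=\frac{\psi_a(u)-a\cdot x}\epsilon,\qquad G_k(X)=\frac{H(a,\epsilon X)}\epsilon .$$
Then $|w_k|\le1$, $w_k(0,0)=0$ and $|Dw_k|\le C/\epsilon$.

Pass to a subsequence along which $a\to a_\infty$, $G_k\to G$ locally uniformly, and $w_k$ converges on a countable dense subset of $Q_1$. By (4.2), $u\to a_\infty\cdot x$ uniformly. Let $\overline w$ and $\underline w$ be the upper and lower half-relaxed limits of $w_k$ in $Q_1$.

*Step 1: correctors.* The hypotheses allow us to choose a continuous $b\ge0$ with
$$b\ge1+|f|\ \text{ for }|y|\le\eta,\qquad b\ge|f|/\epsilon\ \text{ for }\eta\le|y|\le4,\qquad\int b\le5\eta .$$
For a constant $N$ independent of $k$, put
$$q^\pm(y)=q_a(y)\mp N\epsilon\int_0^yb,\qquad w^\pm=\frac{\psi_{q^\pm}(u)-a\cdot x}\epsilon .$$
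Then $|q^\pm-q_a|=o(\epsilon)$ and $|w^\pm-w_k|=o(1)$ uniformly.

Suppose a test function with derivatives $(\tau,\zeta,X)$ touches $w^+$ from above at $z$, and $|\zeta|<\epsilon^{-3/4}$. Then $\psi_{q^+}(u)$ is touched with derivatives $(\epsilon\tau,a+\epsilon\zeta,\epsilon X)$. There are two cases.

If $|u(z)|\ge\eta$, then $(q^+)'\le(C-N)|f|$ at $u(z)$. For $N$ at least a structural $N_1$, (2.5) and (2.1) give
$$\tau\le G_k(X)+o(1)(1+\|X\|).\tag{4.3}$$

If $|u(z)|<\eta$, substitute (4.1) for $f$ in (2.4) and use (2.1). After division by $\epsilon$, for large $k$,
$$q^+\tau\le C\|X\|+C(1+|\zeta|)|f|-cN(1+|f|)+1.$$
Hence
$$N\le C(1+|\tau|+|\zeta|+\|X\|).\tag{4.4}$$
The symmetric statements hold for $w^-$.

*Step 2: the limit equation.* Let $\overline w-\phi$ have a strict local maximum at $z_0$. Choose $N\ge N_1$ so large that (4.4) fails for the derivatives of $\phi$ near $z_0$.

Along a subsequence, $w^+-\phi$ has local maxima converging to $z_0$, and (4.3) must hold at them. Thus $\overline w_t\le G(D^2\overline w)$ in all of $Q_1$. Likewise $\underline w_t\ge G(D^2\underline w)$.

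*Step 3: $\overline w=\underline w$ off $\Sigma=\{a_\infty\cdot x=0\}$.* Take $N=N_1$ and fix $z_*\in Q_1\setminus\Sigma$. Choose $r\le\frac12$ so that, for all $z_0=(x_0,t_0)$ near $z_*$, the sets
$$\overline B_r(x_0)\times[t_0-r^2,\min\{t_0+r^2,0\}]$$
lie in one compact subset of $Q_1\setminus\Sigma$. On that subset $|u|>\eta$ for large $k$, so (4.3) applies.

Let $A=4/r^2$ and $L=C'A$, with $C'\ge2$ a large structural constant. We claim that for each $\sigma>0$ and all large $k$, uniformly in $z_0$,
$$w^+(x,t)-w^-(y,t)\le\sigma+L|x-y|^{1/2}+A\big(|x-x_0|^2+|y-x_0|^2+t_0-t\big)\tag{4.5}$$
whenever $(x,t),(y,t)\in\overline{Q_r(z_0)}$.

Otherwise the difference of the two sides has a positive maximum. Since $|w^\pm|\le2$, neither point lies on the parabolic boundary. With $d=|x-y|$ we have $\sigma\le Cd/\epsilon+o(1)$, so $d\ge c\sigma\epsilon$. Both test gradients are therefore $O(\epsilon^{-1/2})$, and (4.3) is available.

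Lemma 2.2, with $\mu=Ld^{-3/2}\ge L$, $S=\mu/4$ and $E=2AI$, gives
$$-A\le-\tfrac12\lambda_0\mu+CA+o(1)(1+\mu).$$
This is false for large $C'$ and $k$, which proves (4.5).

It follows that $|w_k(x,t_0)-w_k(z_0)|\le2\sigma+C_r|x-x_0|^{1/2}$ on $\overline B_r(x_0)$. Choose $A'\ge A$ with $C_rd^{1/2}\le\sigma+A'd^2$ for all $d\ge0$. For large $k$,
$$w^+(x,t)\le w_k(z_0)+4\sigma+A'|x-x_0|^2+(2n\Lambda_0+1)A'(t-t_0)$$
on $\overline B_r(x_0)\times[t_0,\min\{t_0+r^2,0\}]$. Indeed, this holds on the parabolic boundary, and a positive maximum of the difference would violate (4.3). The symmetric bound holds for $w^-$.

Given $z_k,z_k'\to z_*$, take the earlier of the two points as $z_0$. Since $\sigma$ is arbitrary, $w_k(z_k)-w_k(z_k')\to0$. Together with convergence on a dense set, this gives $\overline w(z_*)=\underline w(z_*)$.

*Step 4: $\overline w=\underline w$ on $\Sigma$.* The function $g=\overline w-\underline w\ge0$ is bounded, upper semicontinuous and zero off $\Sigma$. It satisfies $g_t\le\mathcal M^+(D^2g)$. To see this for a test function $\phi$, apply Lemma 2.2 to $\overline w-\phi$ and $\underline w$ with $\Phi=j|x-y|^2$, and let $j\to\infty$.

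Suppose $g(z_0)>0$. For large $A$, the function $g-A|z-z_0|^2$ attains a positive maximum at some $z_1\in Q_1\cap\Sigma$. This function is nonpositive off $\Sigma$. So it still has a local maximum at $z_1$ after we add $B(a_\infty\cdot x)^2$, for any $B>0$. Hence
$$2A(t_1-t_0)\le\mathcal M^+(2AI-2B\,a_\infty\otimes a_\infty),$$
which fails for large $B$.

*Step 5: conclusion.* We have shown that $w_k\to w$ locally uniformly in $Q_1$, where $w_t=G(D^2w)$, $|w|\le1$ and $w(0,0)=0$. Put $a'=a+\epsilon Dw(0,0)$. By (2.3), $|\psi_a(u)-a'\cdot x|\le\epsilon\rho/4$ in $Q_\rho$ for large $k$. By (4.2), $|\psi_{a'}(u)-\psi_a(u)|\le C\eta\epsilon\le\epsilon\rho/4$. So the conclusion holds for large $k$, a contradiction. ∎

**Proposition 4.2.** *There is a structural $\epsilon_0\in(0,1)$ with the following property. Let $u$ be a noncritical solution in $Q_1$ with $u(0,0)=0$ and $|Du|\le2$. Let $\frac34\le|a|\le\frac43$ and $0<\epsilon\le\epsilon_0$. Assume*
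$$|u-a\cdot x|\le\epsilon\ \text{ in }Q_1,\qquad\|f\|_1+K\le\epsilon .$$
*Then $Du(z_0)$ exists at every $z_0\in Q_{1/2}$, and*
$$|Du(z_0)-a|\le C\epsilon,\qquad\sup_{Q_r(z_0)}|u-u(z_0)-Du(z_0)\cdot(x-x_0)|=o(r).\tag{4.6}$$
*If also $\int_I|f|\le|I|^\gamma$ for all intervals $I$, where $0<\gamma\le1$ and $\rho^\gamma\ge\frac34$, then $o(r)$ can be replaced by $Cr^{1+\gamma}$ for $r\le\frac12$.*

*Proof.* By rescaling $Q_{1/2}(z_0)$, it suffices to treat $z_0=(0,0)$. Put
$$r_j=\rho^j,\qquad m_j=r_jK+\int_{\eta_0r_j\le|y|\le4r_j}|f| .$$
Each $y$ belongs to a structurally bounded number of these domains of integration. Hence $\sum_jm_j\le C\epsilon$.

By (4.2), $|\psi_a(u)-a\cdot x|\le C\epsilon$ in $Q_1$. With this $C$, define
$$e_0=C\epsilon+m_0/\eta_0,\qquad e_{j+1}=e_j/2+m_{j+1}/\eta_0 .$$
Then $m_j\le\eta_0e_j$, and $\sum_je_j$ is at most a structural multiple of $\epsilon$.

Under the rescaling with parameters $(0,1,r_j)$, the function $\psi_a$ becomes $\psi_a(r_j\,\cdot)/r_j$. So Lemma 4.1 gives inductively vectors $a_j$, with $a_0=a$, such that
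$$|\psi_{a_j}(u)-a_j\cdot x|\le e_jr_j\ \text{ in }Q_{r_j},\qquad|a_{j+1}-a_j|\le C_*e_j .$$
For small $\epsilon_0$, the conditions $e_j\le\eta_0$ and $\frac23\le|a_j|\le\frac32$ hold at every step.

Thus $a_j\to\bar a$ with $|\bar a-a|\le C\epsilon$. Since $|u|\le4r_j$ in $Q_{r_j}$, (4.2) gives
$$r_j^{-1}\sup_{Q_{r_j}}|u-\bar a\cdot x|\le C\sum_{i\ge j}e_i+C\int_{-4r_j}^{4r_j}|f|\longrightarrow0 .$$
This proves (4.6). Under the additional hypothesis, $m_j\le Cr_j^\gamma$ and hence $e_j\le Cr_j^\gamma$. The right side above is then at most $Cr_j^\gamma$. ∎

## 5. Persistence of the gradient deficit

In the next two lemmas, $e$ is a unit vector and $V$ is a noncritical solution of $V_t=H(DV,D^2V)$ on $\mathbb R^n\times(-\infty,0]$, with $|DV|\le1$ and $V(0,0)=0$.

**Lemma 5.1.** *Given $x_1\in\mathbb R^n$, $t_1<0$ and $r,\sigma>0$, there is $c_1>0$ such that the following holds for every $h\in(0,1]$. If*
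$$V(y+he,t_1)-V(y,t_1)\le(1-\sigma)h\qquad\text{for all }y\in\overline B_r(x_1),$$
*then $V(he,0)\le(1-c_1)h$.*

The two-point function below is a finite-difference form of the Bernstein quantity $e\cdot DV+c|DV|^2$ used in [IJS].

*Proof.* Let $P(y,t)=r^2-|y-(t/t_1)x_1|^2$. On the tube $\mathcal T=\{P\ge0,\ t_1\le t\le0\}$ define the bump
$$\phi=\nu\exp(-N(t-t_1))P^2 .$$
Direct differentiation gives
$$\phi_t-\mathcal M^-(D^2\phi)+|D\phi|\le\nu\exp(-N(t-t_1))\big(-NP^2+C'P-8\lambda_0r^2\big),$$
where $C'$ depends on the structure, $r$ and $|x_1/t_1|$. Fix $N$ so that the right side is negative. The amplitude $\nu>0$ will be small, independently of $h$.

Let $\Psi(\zeta)=e\cdot\zeta+|\zeta-e|^2$. Since $|\zeta|\le(1+|\zeta|^2)/2$, we have $\Psi(\zeta)\ge|\zeta|+\frac12|\zeta-e|^2$. For $x\in\mathbb R^n$ and $(y,t)\in\mathcal T$, put $\zeta=(x-y)/h$ and
$$\Theta=V(x,t)-V(y,t)-h\Psi(\zeta)+h\phi(y,t)\le h\big(\phi-\tfrac12|\zeta-e|^2\big).$$
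We show that $\Theta\le0$. Evaluating at $(x,y,t)=(he,0,0)$ then proves the lemma with $c_1=\phi(0,0)$.

Otherwise $\Theta$ attains a positive maximum. There $\phi>0$ and $|\zeta-e|^2\le2\nu r^4$. Also $t>t_1$ when $\nu$ is small, because at $t=t_1$ the hypothesis gives
$$\Theta\le h(-\sigma+2|\zeta-e|+\phi)<0.$$

Apply Lemma 2.2 to $V$ and $V-h\phi$, with $\Phi=h\Psi(\zeta)$, $Z=(2/h)I$, $\mu=2/h$ and $E=0$. For small $\nu$, both $\xi=e+2(\zeta-e)$ and $\xi+hD\phi$ are close to $e$. We obtain $\|X\|\le22/h$,
$$0\le H(\xi,X)-H(\xi+hD\phi,\ Y+hD^2\phi)+h\phi_t,$$
and
$$Xv\cdot v-Yv'\cdot v'\le\tfrac3h|v-v'|^2\qquad\text{for all }v,v'\in\mathbb R^n.$$
Taking $v=v'+\frac h{25}Xv'$ gives $X+\frac h{25}X^2\le Y$. By (2.1) and Young's inequality,
$$0\le-\frac{\lambda_0}{25}\|X\|^2+C|D\phi|\|X\|-\mathcal M^-(D^2\phi)+\phi_t\le C|D\phi|^2-\mathcal M^-(D^2\phi)+\phi_t .$$
For small $\nu$ we have $C|D\phi|^2\le|D\phi|$. This contradicts the choice of $N$. ∎

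**Lemma 5.2.** *We have $V\equiv e\cdot x$ in either of the following cases.*

*(a) $V(he,0)=h$ for some $h\in(0,1]$.*

*(b) $V(\cdot,t)\in C^1(B_{1/2})$ for each $t\in(-\frac14,0]$, and $DV(0,0)=e$.*

*Proof.* (a) By Lemma 5.1 and continuity, $V(y+he,t)-V(y,t)=h$ for all $y$ and $t$. Hence
$$|V(x,t)-V(0,t)-jh|\le|x-jhe|\qquad\text{for all }j\in\mathbb Z.$$
Letting $j\to\pm\infty$ gives $V(x,t)=e\cdot x+V(0,t)$. The equation now says that $V(0,\cdot)$ has zero derivative in the viscosity sense, so it vanishes.

(b) Suppose $\partial_eV(x_1,t_1)<1$ at a point of $Q_{1/2}$ with $t_1<0$. Then the hypothesis of Lemma 5.1 holds for some fixed $r,\sigma$ and all small $h$. This gives $\partial_eV(0,0)\le1-c_1$, which is false. So $\partial_eV=1$ at all such points, and by continuity (a) holds with $h=\frac14$. ∎

The next result says that an almost maximal gradient at one point forces flatness at unit scale.

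**Proposition 5.3.** *For every $\epsilon>0$ there is $\eta\in(0,1)$, depending only on $\epsilon$ and the structure, with the following property. Let $u$ be a solution in $Q_{1/\eta}$ with*
$$u(0,0)=0,\qquad|Du|\le1+\eta,\qquad\|f\|_1+K\le\eta .$$
*If $u(\cdot,0)$ is differentiable at $0$ and $|Du(0,0)|=1$, then $|u-Du(0,0)\cdot x|\le\epsilon$ in $Q_1$.*

*Proof.* We may assume $\epsilon\le\epsilon_0$ and $C\epsilon\le\frac14$, with $C$ as in (4.6). Suppose $u_k$ is a counterexample for $\eta=1/k$. Along a subsequence, $e_k=Du_k(0,0)\to e$. The function
$$\omega_k(r)=r^{-1}\sup_{Q_r}|u_k-e_k\cdot x|$$
is continuous on $(0,1]$, and $\omega_k(1)>\epsilon$.

By differentiability, choose $s_k\in(0,1)$ with $|u_k(x,0)-e_k\cdot x|\le s_k/k$ on $B_{s_k}$. Apply Lemma 3.3 to the rescalings with parameters $(0,1,s_k)$. The limit equals $e\cdot x$ on $B_1\times\{0\}$, and hence everywhere by Lemma 5.2(a). So $\omega_k(s_k)\to0$ along a subsequence. Therefore there is $r_k\in(s_k,1)$ with $\omega_k(r_k)=\epsilon$.

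Let $v_k$ be the rescaling of $u_k$ with parameters $(0,1,r_k)$, and let $V$ be a limit given by Lemma 3.3. Then
$$\sup_{Q_1}|V-e\cdot x|=\epsilon.\tag{5.1}$$
Proposition 4.2 applies to $V$. In particular $\frac34\le|DV|\le1$ in $Q_{1/2}$.

Fix $z_0\in Q_{1/2}$ and $\epsilon'\in(0,\epsilon_0)$. By (4.6), for some small $r$,
$$|V-V(z_0)-DV(z_0)\cdot(x-x_0)|\le\epsilon'r/2\qquad\text{in }Q_r(z_0).$$
For large $k$, the function $v_k$ satisfies the corresponding bound with the same slope $DV(z_0)$ and error $\epsilon'r$. Apply Proposition 4.2 at this scale to $V$ and to $v_k$. It gives
$$|DV-DV(z_0)|\le C\epsilon'\ \text{ in }Q_{r/2}(z_0),\qquad|Dv_k(z_0)-DV(z_0)|\le C\epsilon' .$$
Thus the time slices of $V$ are $C^1$ in $Q_{1/2}$, and $DV(0,0)=\lim e_k=e$. Lemma 5.2(b) now contradicts (5.1). ∎

## 6. Proof of Theorem 1

We may assume $M>0$ and $\|f\|_1<\infty$. Let $\eta$ be given by Proposition 5.3 for $\epsilon=\frac14$. Put $\bar L=(A\mathcal E)^{1/(2+\kappa)}$, with $A$ a large structural constant. We claim that
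$$|Du|\le\bar L\qquad\text{in }B_{3R/4}\times(-T/2,0].\tag{6.1}$$
The proof is a point selection argument in the style of [PQS].

Suppose (6.1) fails. By Lemma 3.1 and Rademacher's theorem, there is a point $z_0$ of this cylinder at which $Du$ exists and $|Du(z_0)|>\bar L$.

Given $z_j=(x_j,t_j)$ with $L_j=|Du(z_j)|>(1+\eta)^j\bar L$, put $r_j=2M/L_j$ and
$$\mathcal C_j=B_{r_j/\eta}(x_j)\times\big(t_j-\eta^{-2}r_j^2L_j^{-\kappa},\ t_j\big].$$
We will choose $z_{j+1}\in\mathcal C_j$. For large $A$,
$$\sum_j\frac{r_j}\eta\le\frac{CM}{\bar L}\le\frac R8,\qquad\sum_j\frac{r_j^2L_j^{-\kappa}}{\eta^2}\le\frac{CM^2}{\bar L^{2+\kappa}}\le\frac T4 .$$
So all the cylinders $\mathcal C_j$ stay in $\overline B_{7R/8}\times[-3T/4,0]$.

By (2.2), the rescaling with parameters $(z_j,L_j,r_j)$ has
$$\|\tilde f\|_1+\tilde K=\frac{\|f\|_1+2MK}{L_j^{2+\kappa}}\le\frac2A\le\eta .$$
Its oscillation is at most $\frac12$. It therefore cannot be within $\frac14$ of a linear function of slope one on $Q_1$. By Proposition 5.3, the bound $|Du|\le(1+\eta)L_j$ must fail in $\mathcal C_j$. Hence there is $z_{j+1}\in\mathcal C_j$ with $|Du(z_{j+1})|>(1+\eta)L_j$.

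The construction continues indefinitely, so $|Du|$ is unbounded on a compact set. This contradicts Lemma 3.1 and proves (6.1).

For the time estimate, let $x\in B_{R/2}$ and $-T/2<s<t\le0$. Put $r=(\bar L^\kappa(t-s))^{1/2}$. We show that
$$|u(x,t)-u(x,s)|\le C_1\bar Lr=C_1(A\mathcal E)^{1/2}(t-s)^{1/2}.$$
This is trivial if $\bar Lr\ge M$. Otherwise $r<M/\bar L$, so $C_1r<R/4$ for large $A$. The rescaling with parameters $((x,t),\bar L,r)$ then has $\|\tilde f\|_1+\tilde K\le1/A\le\delta_1$, and Lemma 3.2 gives the bound. ∎

## 7. Proof of Theorem 2

We use the familiar alternative between a smaller gradient and flatness; compare [IJS]. Let $M_0=2+4C_1$, and let $\delta$ be a small structural constant. Call a solution in $Q_1$ *normalized* if
$$u(0,0)=0,\quad|Du|\le1,\quad|u|\le M_0,\quad K\le\delta,\quad\int_I|f|\le\delta|I|^\gamma\ \text{ for all intervals }I .$$
Cutting off $f$ outside the range of $u$, we may then assume $\|f\|_1\le C\delta$. With $r_*=1/(4C_1)$, Lemma 3.2 gives
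$$|u(x,t)-u(y,s)|\le|x-y|+C_1|t-s|^{1/2}\qquad\text{in }Q_{r_*}.\tag{7.1}$$

*Constants.* Let $\eta$ be given by Proposition 5.3 for $\epsilon=\epsilon_0/4$. Choose $\theta\in[\frac34,1)$ with $\theta\ge1/(1+\eta)$ and $\theta^{|\kappa|}\ge\frac14$. Put
$$r_1=\tfrac14\min\{\eta,r_*\},\qquad\varrho=\frac{\epsilon_0r_1}{32C_1}.$$
Choose $0<\gamma_0<\min\{1,1+\kappa\}$ with $\rho^{\gamma_0}\ge\frac34$ and $\varrho^{\gamma_0}\ge\theta$. For $\gamma\le\gamma_0$ we have $\alpha\le\gamma$ and $\alpha(1+\kappa)\le1$.

*The alternative.* Every normalized solution satisfies one of the following.

* (A) $|Du|\le\theta$ in $Q_{2\varrho}$.
* (B) $Du(0,0)$ exists, and $|u(x,0)-Du(0,0)\cdot x|\le C|x|^{1+\gamma}$ in $B_1$.

Suppose (A) fails. Pick $z_1\in Q_{2\varrho}$ at which $a=Du(z_1)$ exists and $|a|>\theta$. For small $\delta$, Proposition 5.3 applies to the rescaling with parameters $(z_1,|a|,r_1)$. It gives
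$$|u-u(z_1)-a\cdot(x-x_1)|\le\epsilon_0r_1/4\qquad\text{in }B_{r_1}(x_1)\times(t_1-r_1^2/4,t_1].$$
By (7.1), moving the centre to the origin and including the times in $(t_1,0]$ costs at most $8C_1\varrho=\epsilon_0r_1/4$. So $|u-a\cdot x|\le\epsilon_0r_1/2$ in $Q_{r_1/2}$. Proposition 4.2, applied at scale $r_1/2$, now gives (B).

*Iteration.* In case (A), the rescaling with parameters $(0,\varrho^\alpha,\varrho)$ is again normalized. Indeed:

* Since $\varrho^\alpha\ge\theta$, its domain corresponds to a subset of $Q_{2\varrho}$, and its gradient is at most $1$.
* The bound by $M_0$ follows from (7.1).
* The conditions on $K$ and $f$ follow from (2.2), because $\alpha(1+\kappa)\le1$ and $(1+\alpha)\gamma=\alpha(2+\kappa)$.

Repeat this rescaling until (A) first fails, say after $j_0\le\infty$ steps. Then $|Du(\cdot,0)|\le\varrho^{j\alpha}$ in $B_{\varrho^j}$ for every finite $j\le j_0$. If $j_0$ is finite, (B) holds at scale $\varrho^{j_0}$. Since $\alpha\le\gamma$, in both cases $Du(0,0)$ exists and
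$$|u(x,0)-Du(0,0)\cdot x|\le C|x|^{1+\alpha}\qquad\text{in }B_1.\tag{7.2}$$

*Conclusion.* Let $u$ be as in Theorem 2, and cut off $f$ outside its range. By Theorem 1 and a covering argument, $u$ is Lipschitz in $x$ and $\frac12$-Hölder in $t$ on $Q_{3/4}$, with controlled constants. For any $z_0\in Q_{1/2}$, the rescaling with parameters $(z_0,L,r)$ is normalized if we first take $L$ large and then $r$ small. Both choices depend only on the stated quantities.

So the expansion (7.2) holds uniformly at all points of $Q_{1/2}$. Comparing the expansions at two points with the same time gives the spatial Hölder estimate. Comparing them at $(x,t)$ and $(x,s)$ gives, for small $h$,
$$|Du(x,t)-Du(x,s)|\le C\big(h^\alpha+|t-s|^{1/2}/h\big).$$
Taking $h$ to be a small multiple of $|t-s|^{1/(2+2\alpha)}$ completes the proof. ∎
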